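# A Counting Proof of the Symbolic Characterization of the Horseshoe Locus

Claude

*Autonomous unpublished manuscript*

0. Introduction
1. Crossed Maps and the 3-Box System
2. The Fold; Four Homoclinic Points
3. Real Periodic Orbits
4. Hyperbolicity by Counting

## 0. Introduction

The Hénon map
$$f(x,y)=(c+\delta y-x^2,\,-x),\qquad \delta\neq0,$$
is a horseshoe when $c$ is large [DN], and much work has gone into finding where this stops being true (see [BSii], [CLR], [AI]). Bedford and Smillie [BS] showed that, throughout a parameter region $\mathcal W_*$, the question is decided by four homoclinic points. We give a simpler proof of their theorem.

Let $K\subset\mathbf C^2$ be the set of points with bounded orbits. We call $f$ a *hyperbolic horseshoe* if $K$ is a hyperbolic set on which $f$ is conjugate to the full 2-shift. For a real map, *entropy* means the topological entropy on $\mathbf R^2$. The region $\mathcal W_*$ consists of the maps that have a real 3-box system. This notion, and the coding it defines, are recalled in §1.

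**Theorem 1** (Bedford–Smillie). *Suppose that $f\in\mathcal W_*$ is real and preserves orientation, and let $S$ be the set of real points coded by $\overline0101\overline0$. Then $\#S\le4$, and:*

*(i) if $\#S=4$, then $f$ is a hyperbolic horseshoe;*

*(ii) if $\#S=3$, then $f$ has a quadratic homoclinic tangency, and its entropy is $\log2$;*

*(iii) if $\#S\le2$, then the entropy of $f$ is less than $\log2$.*

A second theorem of [BS], which identifies the conjugacy class in case (ii), is not treated here.

The hard part of Theorem 1 is hyperbolicity. The proof in [BS] trims the real and complex boxes, controls the degree of every piece of unstable manifold in the trimmed boxes, passes to limit disks, and expands their Poincaré metrics. It then does the same for $f^{-1}$. The related results of [BSii] and of Arai and Ishii [AI] draw on the theory of maps of maximal entropy developed in [BS8] and [BSi]. We replace these arguments by a count.

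The count is easiest to see in one variable. Suppose that the filled Julia set of a quadratic polynomial is the disjoint union of two compact sets, each of which maps onto the whole. The two pieces use up the degree, so neither can contain the critical point. To do the same for $f$, write an orbit as $(x_n,-x_{n-1})_{n\in\mathbf Z}$. Orbits are then the zeros of the map $\Phi$ defined on sequences by
$$\Phi(x)_n=x_n^2+x_{n+1}+\delta x_{n-1}-c. \tag{0.1}$$
On sequences of period $N$ (not necessarily minimal), $\Phi$ is a polynomial self-map of $\mathbf C^N$ with leading terms $x_n^2$. By Bézout's theorem it takes each value at most $2^N$ times. In particular, $f^N$ has at most $2^N$ fixed points [FM]. If all $2^N$ itineraries occur, they use up the degree of $\Phi$. This leads to the following criterion.

**Theorem 2.** *Let $c,\delta\in\mathbf C$, $\delta\ne0$. Suppose that periodic points are dense in $K$, and that $K$ is the disjoint union of compact sets $K_a$ and $K_b$. Suppose that for every even $N$ and every $w\in\{a,b\}^{\mathbf Z}$ of period $N$ there is a fixed point $z$ of $f^N$ with $f^nz\in K_{w_n}$ for all $n$. Then $f$ is a hyperbolic horseshoe.*

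In particular, a quadratic Hénon map that is conjugate on $K$ to the full 2-shift is automatically hyperbolic. The nearest result known to us is that of Bedford and Dujardin [BD]: for dissipative maps, hyperbolicity is preserved by conjugacies defined on a neighborhood of the Julia set.

With Theorem 2 in hand, we need only produce periodic orbits, and Brouwer's theorem does this. Apart from textbook facts, we quote one result.

**Theorem** ([BLS, Theorems 10.1 and 10.2]; the upper bound is from [FM]). *A real quadratic Hénon map has entropy at most $\log2$. The following are equivalent: the entropy is $\log2$; $K\subset\mathbf R^2$; all periodic points in $\mathbf C^2$ are real. When these hold, periodic points are dense in $K$.*

As in [BS], this result gives (iii) once a non-real homoclinic point has been found. We also use it to pass from the periodic points to all of $K$.

Several ingredients below are not new, although we prove them. The facts about crossed maps in §1 are due to Hubbard and Oberste-Vorth [HO]. The nesting of folds and the splitting of a real curve of degree 2 in §2 are ideas from [BSii] and [BS]. The passage from three boxes to two letters in §3 follows [BSh] and [BS]. Solving (0.1) in a space of sequences is familiar from [SM] and [Mu]. The last step of §4, from a bound on $D\Phi^{-1}$ to hyperbolicity, is a standard kind of argument (compare [AMB] and [CFS]).

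## 1. Crossed Maps and the 3-Box System

A *box* is an open set $B\subset\mathbf C^2$ with a biholomorphism $(u,v):B\to\Delta^2$, where $\Delta$ is the unit disk. A *horizontal graph* is a set $\{v=h(u)\}$, and a *vertical graph* is a set $\{u=g(v)\}$, where $h$ and $g$ are holomorphic on $\Delta$ with supremum norm less than 1. If the function is constant, we call the graph a *line*. By Rouché's theorem, a horizontal and a vertical graph in the same box meet exactly once, transversally.

We say that $f$ is a *crossed map of degree $d$* from $B$ to $B'$ if the set $D=B\cap f^{-1}B'$ has three properties:

- The map $z\mapsto(v(z),u(fz))$ from $D$ to $\Delta^2$ is proper of degree $d$.
- For some $\kappa<1$ we have $|u(z)|<\kappa$ and $|v(fz)|<\kappa$ on $D$.
- $D$ is holomorphically convex in $B$. In particular, a closed analytic disk in $B$ with boundary in $D$ lies in $D$.

For a horizontal graph $H\subset B$ and a vertical graph $V\subset B'$, we put
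$$[H,V]=H\cap f^{-1}V.$$

**Proposition 1.1.** *Counted with multiplicity, $[H,V]$ consists of $d$ points, which depend continuously on $H$ and $V$. If $d=1$, then $fH\cap B'$ is a horizontal graph and $B\cap f^{-1}V$ is a vertical graph.*

*Proof.* Consider the common zeros in $D$ of $v(z)-t\,h(u(z))$ and $u(fz)-t\,g(v(fz))$, for $0\le t\le1$. By properness they stay in a compact set. So they vary continuously with $t,h,g$, and their number is the same as for $t=0$, namely $d$. If $d=1$, then $fH\cap B'$ meets each vertical line once, transversally, and is therefore a graph. The same argument applies to $B\cap f^{-1}V$. ∎

**Proposition 1.2.** *Let $f$ be a crossed map of degree 1 from $B$ to itself. Then $\bigcap_{n\ge0}f^{-n}B$ is a vertical graph and $\bigcap_{n\ge0}f^nB$ is a horizontal graph. They lie in the stable and unstable manifolds, respectively, of a saddle fixed point.*

*Proof.* Since the degree is 1, the relation $f(u_n,v_n)=(u_{n+1},v_{n+1})$ can be written $(u_n,v_{n+1})=F(v_n,u_{n+1})$, with $F:\Delta^2\to(\kappa\Delta)^2$ holomorphic. Fix $v_0$. The equations for $n\ge0$ ask for a fixed point of a map on sequences in $\kappa\overline\Delta$, and this map contracts the supremum of the Poincaré distances by the factor $\kappa$. So there is exactly one solution, and it is holomorphic in $v_0$. This gives the vertical graph, and the horizontal one is obtained in the same way.

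The intersection of the two graphs is invariant and is a single point $p$, so $p$ is fixed. The vertical graph is mapped by $f$ into a relatively compact part of itself, and so is the horizontal graph by $f^{-1}$. The remaining assertions follow from the Schwarz lemma. ∎

From now until the end of §3, $f$ is real and preserves orientation. Consider boxes $B_0,B_1,B_2$ whose coordinates commute with complex conjugation. Each $B_j^r=B_j\cap\mathbf R^2$ is then a square, which we take to be positively oriented, with $u$ increasing to the right and $v$ upward. A graph is *real* if it is invariant under conjugation. For real graphs, $H<H'$ and $V<V'$ mean strict inequality of the defining functions on $(-1,1)$.

The boxes form a *real 3-box system* if conditions (1.1)–(1.5) hold. The first two are complex conditions.

**(1.1)** $f$ is a crossed map $f_{ij}$ from $B_i$ to $B_j$ for the *admissible* pairs $ij=00,01,20,21,12$. The degree of $f_{12}$ is 2, and the other degrees are 1.

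**(1.2)** $B_0\cap B_2=\emptyset$. The set $B_1\cap B_2$ is a sub-box of full height in both $B_1$ and $B_2$, and $f$ is a crossed map of degree 1 from it to itself.

We use one $\kappa$ for all the maps in (1.1). Proposition 1.2, applied to $B_0$, gives a saddle $p_0$ with a vertical graph $W^s$ and a horizontal graph $W^u$. Applied to $B_1\cap B_2$, it shows that
$$\sigma=\bigcap_{n\ge0}f^{-n}(B_1\cap B_2)$$
is a vertical graph in both $B_1$ and $B_2$. These three graphs are real. The remaining conditions describe the real picture.

**(1.3)** $f_{00}$ and $f_{01}$ preserve the left-to-right direction of real horizontal graphs, and $f_{20}$ and $f_{21}$ reverse it.

**(1.4)** For $j=0,1$, the strip $B^r_j\cap fB_0$ lies above the strip $B^r_j\cap fB_2$. The overlap $B_0^r\cap B_1^r$ is a vertical strip lying to the right of $W^s$.

**(1.5)** $f_{12}$ takes each real horizontal graph, traversed from left to right, to a *hairpin*. This is an arc that starts at the left side of $B_2^r$ and returns to that side, with its final part below its initial part. The tip may stick out through the right side, in which case we see an outgoing and a returning arc, each crossing $B_2^r$.

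This is the system of [BS, §§3, 5], with the arrangement prescribed there by diagrams put into words (see also [BSii, §§2, 3]). The further conditions in [BS] on covering $K$ will not be needed. The reader may keep in mind the boxes of [BSii], whose real parts are rectangles over $x$-intervals of the form $(-\beta,0)$, $(-\rho,\rho)$, $(0,\beta)$, with $\rho<\beta$.

A *code* for a point $z$ is a sequence $(s_n)_{n\in\mathbf Z}$ such that each pair $s_ns_{n+1}$ is admissible and $f^nz\in B_{s_n}$. The binary coding in Theorem 1 is obtained by reading the symbols $0,1,2$ as the overlapping pairs $00,01,10$. Thus $S$ is the set of real points with code $\overline01212\overline0$. The position of time zero does not affect $\#S$, and we place it at the second 1.

Let $f_{ij}$ have degree 1, and let $V\subset B_j$ be a real vertical graph. A real horizontal line in $B_i$ crosses $f^{-1}V$ once, and its image crosses $V$ once. So by (1.3), a real point $z\in B_i\cap f^{-1}B_j$ is on the same side of $f^{-1}V$ as $fz$ is of $V$ when $i=0$, and on the opposite side when $i=2$. Since $f$ preserves orientation, it preserves or reverses the vertical direction together with the horizontal one. Hence the same rule holds for the sides of a horizontal graph.

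We define two real graphs,
$$H^+=B_1\cap fW^u,\qquad V^+=B_2\cap f^{-1}W^s.$$

**Lemma 1.3.** *Suppose that $z\in B_2^r$ follows the path $20^k1$ through the boxes, where $k\ge0$. Then $z$ is to the left of $V^+$, and $f^{k+1}z$ is below $H^+$.*

*Proof.* For $i=0,2$, the set $B_i^r\cap f^{-1}B_1$ is homeomorphic to a square, hence connected. By (1.4) it misses $f^{-1}W^s$, and it contains points that are mapped into $B_0^r\cap B_1^r$, to the right of $W^s$. So it lies to the right of $W^s$ if $i=0$, and to the left of $V^+$ if $i=2$. The case $i=2$ is the first assertion for $k=0$. For $k\ge1$, apply the case $i=0$ to $f^kz$ and pull back by $f_{00}$ and $f_{20}$.

By (1.4), $fz$ is below $H^+$ if $k=0$, and below $W^u$ if $k\ge1$. In the latter case, push forward by $f_{00}$ and $f_{01}$. ∎

Let $V_{k,\lambda}\subset B_2$ be the vertical graph obtained by pulling back the line $\{u=\lambda\}\subset B_1$ along the path $20^k1$. It depends continuously on $\lambda\in\Delta$. By Lemma 1.3, $V_{k,\lambda}<V^+$ when $\lambda$ is real.

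## 2. The Fold; Four Homoclinic Points

Let $H\subset B_1$ and $V\subset B_2$ be real graphs, horizontal and vertical respectively. The pair $[H,V]$ is invariant under conjugation. So it consists of two non-real points, or one real double point, or two distinct real points. In the last two cases we say that $[H,V]$ is *real*.

**Lemma 2.1.** *Suppose that $[H,V]$ is real.*

*(i) If $V'<V$, then $[H,V']$ consists of two real points, one strictly to the left of $[H,V]$ and one strictly to the right.*

*(ii) If $H'>H$, then $[H',V]$ consists of two real points. The image of one is strictly above $f[H,V]$, and the image of the other is strictly below.*

*Proof.* The hairpin of $H$ begins and ends to the left of $V'$. So it crosses $V'$ rightward before its first meeting with $V$, and leftward after its last. By Proposition 1.1 these two crossings are transversal, and there are no others. This proves (i).

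Moreover, the rightward crossing is the higher one. By (1.5) this is true for a vertical line near the left side, and by (i) the crossings stay distinct while that line is deformed linearly into $V'$.

For (ii), fix a graph $V'=\{u=g(v)\}<V$, and deform $H$ linearly into $H'$ with parameter $t\in[0,1]$. Use the coordinates $(u,t)$ on the real region swept out, and the coordinates $(\phi,v)$ on $B_2^r$, where $\phi=u-g(v)$. In these coordinates $f$ has positive Jacobian $J=\phi_uv_t-\phi_tv_u$. A transversal crossing moves along $V'=\{\phi=0\}$ with velocity
$$dv/dt=v_t-v_u\phi_t/\phi_u=J/\phi_u .$$
So the upper crossing, where $\phi_u>0$, rises, and the lower one descends. They cannot collide, and therefore they remain real and transversal up to $t=1$.

Now let $V'$ tend to $V$. We find that $[H',V]$ is real, and that its image encloses $f[H,V]$ on $V$. It does so strictly, because $H$ and $H'$ have no real point in common. ∎

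Let $\Gamma=B_1\cap f(B_2\cap fH^+)$. By the definitions of $H^+$ and $V^+$, the set $S$ consists of the real points of $\Gamma\cap f^{-1}V^+$.

**Proposition 2.2.** *One of the following holds.*

*(i) $\#S\le2$ and $K\not\subset\mathbf R^2$.*

*(ii) $\Gamma$ is the union of two disjoint real graphs $H^-<H^\circ$, and $[H^-,V^+]$ is real. If $[H^-,V^+]$ is a double point, then $\#S=3$. Otherwise $\#S=4$.*

*Proof.* The points of $[H^+,V^+]$ and of $\Gamma\cap f^{-1}V^+$ are homoclinic to $p_0$, so they belong to $K$.

Suppose first that $[H^+,V^+]$ is not real. A point of $S$ would lie on the image under $f_{21}$ of a real horizontal line. This image is a graph $H<H^+$ by Lemma 1.3, and $[H,V^+]$ would be real, contrary to Lemma 2.1(ii). So $S$ is empty, and (i) holds.

Now suppose that $[H^+,V^+]$ is real. The fiber of $u:\Gamma\to\Delta$ over $\lambda$ is $f^2[H^+,V_{0,\lambda}]$, so this map is a branched covering of degree 2. By Lemma 2.1(i), the fiber over each real $\lambda$ consists of two distinct real points.

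By holomorphic convexity, applied to $f_{12}$ and then to $f_{21}$, the components of $f^{-2}\Gamma\subset H^+$ are simply connected. If $\Gamma$ were connected, it would thus be a disk. By the Riemann–Hurwitz formula the covering would have exactly one critical value, and by symmetry this value would be real. We have just excluded that. Hence $\Gamma$ consists of two disjoint graphs. They are real, and we name them so that $H^-<H^\circ$.

If $[H^-,V^+]$ is not real, then (i) holds. If it is real, then $[H^\circ,V^+]$ consists of two distinct real points by Lemma 2.1(ii), and (ii) holds. ∎

## 3. Real Periodic Orbits

In this section we assume that $\#S\ge3$, so we are in case (ii) of Proposition 2.2. By Lemma 1.3 we have $H^-<H^+$. Let $H_t$, $0\le t\le1$, be the linear interpolation from $H^-$ to $H^+$. The real points of these graphs with $|u|\le\kappa$ fill a closed rectangle $Q\subset B_1^r$, with coordinates $(u,t)$.

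By Lemma 2.1(ii), each pair $[H_t,V^+]$ is real. Its $u$-coordinates $l(t)\le r(t)$ are continuous in $t$, and they coincide only when $t=0$ and $\#S=3$. We call the compact sets $\{u\le l(t)\}$ and $\{u\ge r(t)\}$ the *halves* of $Q$. They are disjoint if $\#S=4$, and they meet in one homoclinic point if $\#S=3$. Lemma 2.1(i) gives:

**(3.1)** If $V<V^+$, then $[H_t,V]$ has one point in each half, and neither point lies in both.

We have $f\sigma\subset\sigma$, and $\sigma<V^+$ by Lemma 1.3. So the arc $\sigma\cap Q$ meets each $H_t$ in a point of $[H_t,\sigma]$. By (3.1) and connectedness, this arc lies in one half. Call that half $Q_b$ and the other $Q_a$.

Let $X_j$ be the set of real points that have a code with $s_0=j$. Along a coded orbit all box coordinates have modulus less than $\kappa$. So coded orbits are bounded, and a limit of coded orbits is coded. Hence $X_j$ is a compact subset of $K$, and so are
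$$K_a=X_0\cup(X_1\cap Q_a),\qquad K_b=X_2\cup(X_1\cap Q_b).$$

**Lemma 3.1.** *$K_a\cap K_b\subset Q_a\cap Q_b$.*

*Proof.* The sets $X_0$ and $X_2$ are disjoint by (1.2). So it suffices to take a point $z\in X_1\cap Q$ that also lies in $X_i$, with $i=0$ or $2$, and to show that $z\notin Q_b$ if $i=0$, and $z\notin Q_a$ if $i=2$.

Two codes of $z$ cannot show 0 and 2 at the same time. By the list of admissible pairs, if they agree at time $n$ they therefore agree at time $n-1$. Our two codes differ at time 0, so they differ at every time $n\ge0$. At each such time one of them shows 1. At the next time that code shows 2, and the other must show 1. Thus $f^nz\in B_1\cap B_2$ for all $n\ge1$, which means that $fz\in\sigma$.

It follows that $z\in[H_t,\sigma]$ for some $t$. Further, $z\in\sigma$ exactly when $z\in B_2$, that is, when $i=2$. The claim follows from (3.1) and the choice of $Q_b$. ∎

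**Lemma 3.2.** *If $N$ is even and $w\in\{a,b\}^{\mathbf Z}$ has period $N$, then there is a real fixed point $z$ of $f^N$ with $f^nz\in K_{w_n}$ for all $n$.*

*Proof.* For $w=\overline a$ take $p_0$. Any other cyclic word of length $N$ can be cut into blocks $e\,b\,a^k$, with $e\in\{a,b\}$ and $k\ge0$. To do so, pair off each run of $b$'s from its right end, and join a leftover $b$ to the $a$ before it. For the word $b^N$, use the fact that $N$ is even. Let the blocks be $e_i\,b\,a^{k_i}$, $i\in\mathbf Z/m$.

Given $(\lambda_i,t_i)_i\in Q^m$, let $z_i$ be the point of $[H_{t_i},V_{k_i,\lambda_{i+1}}]$ that lies in $Q_{e_i}$. By (3.1) it is well defined and depends continuously on the data. It follows the path $120^{k_i}1$ and arrives at a point $z_i'=f^{k_i+2}z_i$ of the line $\{u=\lambda_{i+1}\}$.

We claim that $z_i'\in Q$. It is below $H^+$ by Lemma 1.3. If $k_i\ge1$, it lies in $fB_0$, so by (1.4) it is above $H^-\subset fB_2$. If $k_i=0$, then by Lemma 2.1(ii) it lies in the closed segment between the two points of $f^2[H^+,V_{0,\lambda_{i+1}}]$. These points are on $H^-$ and $H^\circ$, and the claim follows.

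We thus have a continuous map of $Q^m$ into itself,
$$(\lambda_i,t_i)_i\longmapsto\big(u(z_i),\,t(z'_{i-1})\big)_i .$$
By Brouwer's theorem it has a fixed point. There both $z_i$ and $z'_{i-1}$ have coordinates $(\lambda_i,t_i)$, so they are equal. The $z_i$ therefore lie on an orbit of period $N$. Its code is made of the blocks $120^{k_i}$, and $z_i\in Q_{e_i}$. So the orbit visits $K_a$ and $K_b$ in the order prescribed by $w$. ∎

**Theorem 3.3.** *If $\#S\ge3$, then the entropy of $f$ is $\log2$, periodic points are dense in $K$, and $K=K_a\cup K_b$.*

*Proof.* By Lemma 3.1, $K_a\cap K_b$ is at most one homoclinic point, so it contains no periodic point. Hence, for even $N$, the $2^N$ points given by Lemma 3.2 are distinct. By the Bézout bound they are all the fixed points of $f^N$ in $\mathbf C^2$. So every periodic point is real and lies in the compact set $K_a\cup K_b$. Now apply the theorem quoted from [BLS]. ∎

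## 4. Hyperbolicity by Counting

We now prove Theorem 2, and we assume only its hypotheses. Boxes play no further role.

We give sequences the supremum norm and write $z_n(x)=(x_n,-x_{n-1})$. An *$\epsilon$-orbit* is a bounded sequence $x$ with $\|\Phi(x)\|<\epsilon$. From
$$\|\Phi(x)\|\ge\|x\|^2-(1+|\delta|)\|x\|-|c|$$
we see that $\Phi$ is proper on each $\mathbf C^N$, and that all 1-orbits satisfy $\|x\|\le R$ for a fixed $R$.

Choose disjoint open neighborhoods $U_a$ and $U_b$ of $K_a$ and $K_b$. There is an $\epsilon\in(0,1)$ such that $z_n(x)\in U_a\cup U_b$ for every $\epsilon$-orbit $x$ and every $n$. Otherwise, by shifting and taking a termwise limit, we would find a point of $K$ outside $U_a\cup U_b$. Each $\epsilon$-orbit therefore has an *itinerary* $w$, defined by $z_n(x)\in U_{w_n}$.

**Lemma 4.1.** *Put $C=2R/\epsilon$, and let $x$ be a periodic orbit. If $y$ is a periodic $\epsilon$-orbit with the same itinerary as $x$, and $\xi$ is any periodic sequence, then*
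$$\|y-x\|\le C\|\Phi(y)\|,\qquad \|\xi\|\le C\|D\Phi_x\,\xi\|.$$

*Proof.* Let $N$ be an even common period, and let $P\subset\mathbf C^N$ be the polydisk of radius $\epsilon$ about 0. Itineraries divide $\Phi^{-1}P\subset\mathbf C^N$ into $2^N$ disjoint open sets $\Omega_w$. By hypothesis none of them is empty.

Each map $\Phi:\Omega_w\to P$ is proper, and it is open because its fibers are finite. So each of them is onto. Since no point has more than $2^N$ preimages in all, each is also one-to-one.

The inverse $\Psi_w:P\to\Omega_w$ is holomorphic and bounded by $R$. The Schwarz lemma, applied to each coordinate on each complex line through 0, gives
$$\|\Psi_w(\zeta)-\Psi_w(0)\|\le C\|\zeta\|.$$
Take $w$ to be the itinerary of $x$, so that $\Psi_w(0)=x$. Putting $\zeta=\Phi(y)$ gives the first inequality, and differentiating at $\zeta=0$ gives the second. ∎

The constant $C$ does not depend on the period. The first inequality will give the conjugacy, and the second will give hyperbolicity.

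**Lemma 4.2.** *The itinerary map $K\to\{a,b\}^{\mathbf Z}$ conjugates $f$ to the shift.*

*Proof.* The map is continuous and carries $f$ to the shift. Its image is compact and contains the periodic sequences, so it is onto. It remains to show that bounded orbits $x$ and $y$ with the same itinerary are equal. Let $\eta>0$ be small. The constants implied by $O(\eta)$ will depend only on $C$, $R$ and $\delta$.

By compactness there are times $0<i<j$ at which the pairs $(z_i(x),z_i(y))$ and $(z_j(x),z_j(y))$ are $\eta$-close. Repeating the strings $x_i,\dots,x_{j-1}$ and $y_i,\dots,y_{j-1}$ periodically, we obtain two $O(\eta)$-orbits with the same itinerary. By Lemma 4.1 both are within $O(\eta)$ of a periodic orbit with that itinerary. Hence $|z_i(x)-z_i(y)|=O(\eta)$. In the same way, there is a time $k<0$ with $|z_k(x)-z_k(y)|=O(\eta)$.

By density there is a periodic orbit $q$ with $|z_n(q)-z_n(x)|<\eta$ for $k\le n\le i$. Choose a period $N>i-k+1$ of $q$, and in each period replace $q_k,\dots,q_{i-1}$ by $y_k,\dots,y_{i-1}$. The two orbits are $O(\eta)$-close at both junctions, so the result is a periodic $O(\eta)$-orbit with the same itinerary as $q$. Lemma 4.1 gives $|y_0-q_0|=O(\eta)$, and therefore $|y_0-x_0|=O(\eta)$. Thus $x_0=y_0$, and by shifting, $x=y$. ∎

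**Lemma 4.3.** *$K$ is a hyperbolic set.*

*Proof.* Along a bounded orbit $x$, the iterates of a tangent vector under $Df$ have the form $\tau_n=(\xi_n,-\xi_{n-1})$, where
$$(D\Phi_x\,\xi)_n=2x_n\xi_n+\xi_{n+1}+\delta\xi_{n-1}=0 .$$
Fix an integer $m\ge2C(1+|\delta|)$, and put $\chi_n=\max(0,1-|n|/m)$. Then
$$\big(D\Phi_x(\chi\xi)\big)_n=(\chi_{n+1}-\chi_n)\,\xi_{n+1}+\delta\,(\chi_{n-1}-\chi_n)\,\xi_{n-1}.$$
If $x$ is periodic, we repeat the finitely supported sequence $\chi\xi$ with a long period and apply Lemma 4.1. This gives $|\xi_0|\le\frac12\max_{|n|\le m}|\xi_n|$. By density and continuity, the same inequality holds along every orbit in $K$. Using the maximum norm on $\mathbf C^2$, we conclude that
$$|\tau_j|\le\tfrac12\max_{|n-j|\le m}|\tau_n|\qquad\text{for all }j. \tag{4.1}$$

For $z\in K$, let $E^s_z$ and $E^u_z$ be the spaces of tangent vectors with bounded forward and backward orbits, respectively. They are invariant under $Df$, and $E^s_z\cap E^u_z=0$ by (4.1).

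If $\tau_0\in E^s_z$, then by (4.1) the numbers $M_j=\sup_{n\ge j}|\tau_n|$ satisfy $M_{j+m}\le M_j/2$. In particular, $M_0=\max_{0\le n<m}|\tau_n|\le A|\tau_0|$, with $A$ independent of $z$. Hence
$$|\tau_n|\le A\,2^{-\lfloor n/m\rfloor}|\tau_0|\qquad(n\ge0). \tag{4.2}$$
The same argument gives this estimate for $E^u_z$ in backward time.

By Lemma 4.2, every periodic point is a limit of other periodic points, so none is a sink or a source. Therefore $E^s_z$ and $E^u_z$ are both nonzero when $z$ is periodic. The estimate (4.2) and its backward version pass to limits of unit vectors, so both spaces are nonzero for every $z\in K$. Thus $\mathbf C^2=E^s_z\oplus E^u_z$ is a hyperbolic splitting. ∎

Lemmas 4.2 and 4.3 together prove Theorem 2.

*Proof of Theorem 1.* By Proposition 2.2 we have $\#S\le4$. If $\#S\le2$, then $K\not\subset\mathbf R^2$, and the entropy is less than $\log2$ by [BLS].

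If $\#S=3$, then the curves $H^-\subset W^u(p_0)$ and $f^{-1}V^+\subset W^s(p_0)$ meet at a real point with multiplicity exactly 2. This is a quadratic tangency. The entropy is $\log2$ by Theorem 3.3.

If $\#S=4$, then $K_a$ and $K_b$ are disjoint by Lemma 3.1. Lemma 3.2 and Theorem 3.3 supply the other hypotheses of Theorem 2, so $f$ is a hyperbolic horseshoe. Here $K\subset\mathbf R^2$, and $E^s$ and $E^u$ are invariant under conjugation, so the same conclusion holds for $f$ as a map of $\mathbf R^2$. ∎
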